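\documentclass{amsart}
\usepackage{amssymb}

\def\sH{{\mathfrak H}}
\def\sK{{\mathfrak K}}
\def\sL{{\mathfrak L}}
\def\dC{{\mathbb C}}
\def\dD{{\mathbb D}}
\def\dR{{\mathbb R}}
\def\dT{{\mathbb T}}
\def\dE{{\mathbb E}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\bB{{\mathbf B}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Mcb}{M_{\rm cb}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Extensions of isometric operators and similarity]
{Extensions of isometric operators, finite negative index and the similarity problem of Halmos}
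\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hilbert space operator $T$ has a finite negative index if $I-T^*T$ has finitely many negative squares. Every bounded extension of an isometric operator with finite defect numbers, in a Hilbert or a Pontryagin space, is of this kind. It is shown that the problem of Halmos, which has a negative answer in general by a theorem of Pisier, has a positive answer in this class: every polynomially bounded operator with a finite negative index is similar to a contraction. This gives a necessary and sufficient condition, in terms of the Weyl function of a unitary boundary pair, for an extension to be similar to a contraction. Power boundedness does not suffice even for one negative square, and the finiteness of the index cannot be replaced by any rate of decay. It is also shown that an isometry is a projective Hilbert module over the disc algebra precisely when its defect number is finite.
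\end{abstract}

\maketitle

\section{Introduction}
Extensions of an isometric operator $V$ can be labelled by abstract boundary conditions. This was done by M.M.~Malamud and V.I.~Mogilevskii \cite{MM03} with the help of boundary triples, and by D.~Baidiuk, V.~Derkach and S.~Hassi \cite{BDH} with the help of \textit{unitary boundary pairs}, in Hilbert and in Pontryagin spaces. A boundary relation $\Phi$ determines an extension $V_\Phi$, and a Kre\u{\i}n type formula expresses the coresolvent $(I-zV_\Phi)^{-1}$ through $\Phi$ and the Weyl function $\Theta$. Contractive boundary conditions give contractive extensions. For other conditions the formula locates the spectrum, but it does not tell whether $V_\Phi$ is \textit{similar to a contraction}, that is, whether the boundary value problem has an equivalent energy norm which does not increase. A sufficient condition, the boundedness of the characteristic function, was found by C.~Davis and C.~Foias \cite{DF71}. The resolvent criteria of S.N.~Naboko \cite{Na84} and M.M.~Malamud \cite{Ma85} concern the narrower question of similarity to a unitary or a selfadjoint operator.

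Similarity to a contraction is a classical problem in its own right. B.~Sz.-Nagy asked whether every power bounded operator is similar to a contraction, and S.R.~Foguel \cite{Fo64} gave a counterexample, which is not polynomially bounded \cite{Le68}. P.R.~Halmos \cite{Ha70} then asked the same question for polynomially bounded operators. V.I.~Paulsen \cite{Pa84} showed that the corresponding estimate for matrix polynomials is necessary and sufficient, and G.~Pisier \cite{Pi97} proved that the scalar estimate is not sufficient; see also \cite{DP97}. The closest positive results known to us are the following. J.~Bourgain \cite{B86} bounded the similarity constant of an $n\times n$ matrix with polynomial bound $M$ by $cM^4\log(n+1)$. A.B.~Aleksandrov and V.V.~Peller \cite{AP96} answered the question of Halmos affirmatively for scalar Foguel--Hankel operators. G.~Cassier and D.~Timotin \cite{CT04} treated certain special perturbations of isometries. We are not aware of an earlier answer even for general rank one perturbations of a unitary operator.

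In this paper the problem of Halmos is solved for operators with a \textit{finite negative index}, that is, for operators $T$ such that $I-T^*T$ has a finite number $\kappa$ of negative squares; cf. \cite{BH16}. These are exactly the finite rank perturbations of contractions. It is shown in Theorem~\ref{thm:main} that if such an operator has polynomial bound $M$ and $\kappa\ge1$, then
\[
 \|WTW^{-1}\|\le1\quad\text{for some $W$ with}\quad \|W\|\,\|W^{-1}\|\le c\sqrt{\kappa}\,M^2,
\]
where $c$ is an absolute constant. The starting point is that the coresolvents of $T$ and of a suitable contraction differ by an operator of rank at most $\kappa$, as in Kre\u{\i}n's formula. On such operators the trace norm and the Hilbert--Schmidt norm are equivalent, and so a scalar weak type estimate becomes a matrix one. A weak type estimate is not enough by itself. We localize it and arrange that the error is a small fraction of the quantity being estimated. The tools for this, analytic partitions of unity and truncation by outer functions, come from the work of J.~Bourgain \cite{B84} and S.V.~Kislyakov \cite{Ki92} on the disc algebra.

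The assumptions are sharp. The question of Sz.-Nagy has a negative answer already for $\kappa=1$, see Theorem~\ref{thm:power}. The similarity constant can grow like $\kappa^{1/4}$, and there are counterexamples of infinite index with arbitrarily fast decay of the negative eigenvalues of $I-T^*T$; see Theorem~\ref{thm:lower} and Corollary~\ref{cor:compact}.

Section~\ref{sec4} returns to extension theory. Theorem~\ref{thm:Weyl} characterizes, in terms of $\Theta$ and $\Phi$, the extensions with a boundary condition of finite negative index which are similar to contractions. Versions for Pontryagin spaces and for symmetric operators follow. Finally, Theorem~\ref{thm:proj} determines which isometries are projective in the category of Hilbert modules over the disc algebra. This category was studied in \cite{CC95,CCFW,Fe97,Cl14}, where, to the best of our knowledge, the question remained open for the shift of multiplicity one.

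\section{Preliminaries}\label{sec2}
Unless stated otherwise, $\sH$ is a complex Hilbert space and $\bB(\sH)$ is the algebra of bounded operators in $\sH$. The normalized Lebesgue measure on the boundary $\dT$ of the unit disc $\dD$ is denoted by $m$. The letter $c$ stands for absolute constants, not always the same.

\subsection{Operators with a finite negative index}
The \textit{negative index} $\kappa(T)$ of $T\in\bB(\sH)$ is the dimension of the spectral subspace of $I-T^*T$ corresponding to $(-\infty,0)$.

\begin{lemma}\label{lem:index}
For $T\in\bB(\sH)$ and an integer $\kappa\ge0$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\kappa(T)\le\kappa$;
\item[(ii)] $\|Tf\|\le\|f\|$ on a closed subspace of codimension at most $\kappa$;
\item[(iii)] $\rank(T-C)\le\kappa$ for some contraction $C\in\bB(\sH)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (i) holds, the spectral subspace for $[0,\infty)$ satisfies (ii). If (ii) holds, take $C=TP$, where $P$ is the orthogonal projection onto the subspace. If (iii) holds, the spectral subspace for $(-\infty,0)$ meets $\ker(T-C)$ only in $0$, which gives (i).
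\end{proof}

\subsection{Polynomially bounded operators}
For a matrix polynomial $P=(P_{ij})_{i,j=1}^n$ let $P(T)=(P_{ij}(T))$ act in $\sH^n$, and let $\|P\|_\infty$ be the maximum of its operator norm on $\dT$. Denote
\[
 M(T)=\sup_{\|p\|_\infty\le1}\|p(T)\|,\qquad \Mcb(T)=\sup_{n\ge1}\ \sup_{\|P\|_\infty\le1}\|P(T)\|,
\]
where $p$ runs over scalar polynomials. The operator $T$ is \textit{polynomially bounded} if $M(T)<\infty$. Its spectrum then lies in $\overline{\dD}$, and the calculus extends to the disc algebra. For a contraction $C$ one has $\Mcb(C)=1$ by the dilation theorem.

\begin{theorem}[Paulsen \cite{Pa84}]\label{thm:Paulsen}
An operator $T$ is similar to a contraction if and only if $\Mcb(T)<\infty$. In this case $\Mcb(T)$ is the minimum of $\|W\|\,\|W^{-1}\|$ over all invertible $W$ with $\|WTW^{-1}\|\le1$.
\end{theorem}

If $\sigma(T)\subset\dD$, the calculus extends to bounded holomorphic matrix functions by
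\begin{equation}\label{eq:calc}
 Q(T)=\int_\dT Q(\zeta)\otimes(I-\bar\zeta T)^{-1}\,dm(\zeta).
\end{equation}
In particular, $\Mcb(T)<\infty$ in this case. Approximation by Fej\'er means shows that $M(T)$ and $\Mcb(T)$ remain bounds for the extended calculus. For a scalar function $q$ the operator $q(T)$ acts in $\sH^n$ componentwise.

\subsection{Cauchy transforms and outer functions}
Let $\cK$ be the set of germs at $0$ of the functions $\int_\dT(1-z\zeta)^{-1}d\mu(\zeta)$, where $\mu$ is a complex Borel measure. A holomorphic germ $\varphi$ belongs to $\cK$ if and only if $z\varphi$ does.

\begin{lemma}\label{lem:Cauchy}
An operator $T\in\bB(\sH)$ is polynomially bounded if and only if the germ of $((I-zT)^{-1}x,y)$ belongs to $\cK$ for all $x,y\in\sH$.
\end{lemma}
\begin{proof}
The condition says that $(T^nx,y)=\int\zeta^nd\mu$, $n\ge0$, for some $\mu$. By the Hahn--Banach theorem this means that the functional $p\mapsto(p(T)x,y)$ is bounded. It remains to apply the uniform boundedness principle.
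\end{proof}

We say that $k\in L^1(\dT)$ \textit{represents} a functional $\ell$ on $H^\infty$ if $\ell(q)=\int qk\,dm$ for all $q\in H^\infty$. Two classical facts will be used; see \cite{Du70}.
\begin{enumerate}
\item[(F1)] If $\ell$ is represented by some function, then it is represented by a function $k$ with $\|k\|_1\le2\|\ell\|$. This follows from the duality $(L^1/H^1_0)^*=H^\infty$.
\item[(F2)] (Kolmogorov) The boundary values of $\varphi(z)=\int(1-z\zeta)^{-1}k(\zeta)\,dm(\zeta)$ satisfy $m\{|\varphi|>s\}\le c_0\|k\|_1/s$ for all $s>0$, with an absolute constant $c_0$.
\end{enumerate}

\begin{lemma}\label{lem:cut}
Let $g\ge0$ be a bounded measurable function on $\dT$ with $m\{g>s\}\le\beta/s$ for all $s>0$. Then for every $\lambda>0$ there is $R\in H^\infty$ such that
\[
 |R|\le1,\qquad |R|g\le\lambda,\qquad \|1-R\|_2^2\le2\beta/\lambda .
\]
\end{lemma}
\begin{proof}
Let $R$ be the outer function with $|R|=\min(1,\lambda/g)$ and $R(0)>0$. Then
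\[
 \|1-R\|_2^2\le2(1-R(0))\le2\int\log^+\frac g\lambda\,dm=2\int_\lambda^\infty m\{g>s\}\frac{ds}s\le\frac{2\beta}\lambda.\qedhere
\]
\end{proof}

\section{Similarity to a contraction}\label{sec3}
\subsection{A weak type estimate for coresolvents}
The trace norm and the Hilbert--Schmidt norm of a matrix are denoted by $\|\cdot\|_{\rm tr}$ and $\|\cdot\|_{\rm HS}$.

\begin{lemma}\label{lem:weak}
Let $T,C\in\bB(\sH)$ have spectra in $\dD$, and let $M(T)\le M$, $\|C\|\le1$ and $\rank(T-C)\le\kappa$. Let $x=(x_j)$ and $y=(y_i)$ be unit vectors in $\sH^n$. For $\varphi\in H^\infty$ define the $n\times n$ matrix function $F_\varphi$ on $\dT$ by
\begin{equation}\label{eq:F}
 F_\varphi(\zeta)_{ij}=\Bigl(\bigl[(I-\bar\zeta T)^{-1}-(I-\bar\zeta C)^{-1}\bigr]\varphi(T)x_j,\ \varphi(T)^*y_i\Bigr).
\end{equation}
Then there is a function $v\ge0$ with $\int v\,dm\le2M$ such that for all $\varphi\in H^\infty$ and $s>0$
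\begin{equation}\label{eq:weak}
 m\{\|F_\varphi\|_{\rm tr}>s\}\le\frac{c_1\sqrt\kappa\,b(\varphi)}{s},
\end{equation}
where $c_1=64c_0$ and
\[
 b(\varphi)=\int|\varphi|^2v\,dm+\|\varphi(T)x\|\,\|\varphi(T)^*y\|.
\]
\end{lemma}
\begin{proof}
Let $\varepsilon_j$, $\delta_i$ be independent random signs. For vectors in $\sH^n$ write $x^\varepsilon=\sum\varepsilon_jx_j$ and $y^\delta=\sum\delta_iy_i$, so that $\dE\|x^\varepsilon\|^2=\|x\|^2$. By \eqref{eq:calc} and (F1), the functional $q\mapsto(q(T)x^\varepsilon,y^\delta)$ is represented by a function $k_{\varepsilon\delta}$ with $\|k_{\varepsilon\delta}\|_1\le2M\|x^\varepsilon\|\,\|y^\delta\|$. Set $v=\dE|k_{\varepsilon\delta}|$. Then $\int v\,dm\le2M$.

Fix $\varphi$ and put $f=\varphi(T)x$, $g=\varphi(T)^*y$. The functional $q\mapsto(q(T)f^\varepsilon,g^\delta)$ is represented by $\varphi^2k_{\varepsilon\delta}$. The functional $q\mapsto(q(C)f^\varepsilon,g^\delta)$ is represented by a function of norm at most $2\|f^\varepsilon\|\,\|g^\delta\|$. Apply the difference of these functionals to $q(\zeta)=(1-z\zeta)^{-1}$, $z\in\dD$, and use (F2). This shows that $\Xi(\zeta)=\sum_{i,j}\delta_iF_\varphi(\zeta)_{ij}\varepsilon_j$ satisfies
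\begin{equation}\label{eq:Xi}
 \dE\,m\{|\Xi|>s\}\le2c_0\,b(\varphi)/s,\qquad s>0 .
\end{equation}

For fixed $\zeta$ one has $\dE|\Xi(\zeta)|^2=\|F_\varphi(\zeta)\|_{\rm HS}^2$. The fourth moment Khintchine inequality, applied twice, gives $\dE|\Xi(\zeta)|^4\le9\|F_\varphi(\zeta)\|_{\rm HS}^4$. By the Paley--Zygmund inequality, $|\Xi(\zeta)|\ge\frac12\|F_\varphi(\zeta)\|_{\rm HS}$ with probability at least $1/16$.

The operator in square brackets in \eqref{eq:F} equals $\bar\zeta(I-\bar\zeta C)^{-1}(T-C)(I-\bar\zeta T)^{-1}$. Hence $\rank F_\varphi(\zeta)\le\kappa$ and $\|F_\varphi(\zeta)\|_{\rm tr}\le\sqrt\kappa\,\|F_\varphi(\zeta)\|_{\rm HS}$. Therefore
\[
 m\{\|F_\varphi\|_{\rm tr}>s\}\le16\,\dE\,m\bigl\{|\Xi|>s/(2\sqrt\kappa)\bigr\},
\]
and \eqref{eq:weak} follows from \eqref{eq:Xi}.
\end{proof}

\subsection{The similarity theorem}

\begin{theorem}\label{thm:main}
Let $T\in\bB(\sH)$ be polynomially bounded, and let $\kappa(T)\le\kappa$ for some integer $\kappa\ge1$. Then $T$ is similar to a contraction, and
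\begin{equation}\label{eq:main}
 \Mcb(T)\le c\sqrt\kappa\,M(T)^2 .
\end{equation}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:Paulsen} it is enough to prove \eqref{eq:main}. Put $M=M(T)\ge1$, and take a contraction $C$ with $\rank(T-C)\le\kappa$ from Lemma~\ref{lem:index}.

\medskip
{\bf 1.} {\it Reduction to an a priori estimate.}
For $0<r<1$ one has $M(rT)\le M$ and $\rank(rT-rC)\le\kappa$. Moreover, $P(rT)\to P(T)$ as $r\to1$ for each matrix polynomial $P$. We may therefore assume that the spectra of $T$ and $C$ lie in $\dD$ and that $M(T)\le M$. Then $K:=\Mcb(T)$ is finite.

Fix an $n\times n$ matrix polynomial $P$ with $\|P\|_\infty\le1$ and unit vectors $x,y\in\sH^n$. We shall prove that
\begin{equation}\label{eq:goal}
 |(P(T)x,y)|\le c\sqrt\kappa\,M^2+K/2 .
\end{equation}
Taking the supremum over $n$, $P$, $x$ and $y$ then gives \eqref{eq:main}.

\medskip
{\bf 2.} {\it A partition of unity.}
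The functional $q\mapsto((qP)(T)x,y)$ on $H^\infty$ has norm at most $K$. By \eqref{eq:calc} and (F1) it is represented by a function $k$ with $\|k\|_1\le2K$. Let $\omega\in H^2$ be the function with real $\omega(0)$ and with
\[
 \re\omega=(1+|k|/K)^{1/2}\quad\text{a.e. on }\dT .
\]
Then $\re\omega\ge1$ in $\dD$, and
\begin{equation}\label{eq:omega}
 \int|\omega|^2dm\le2\int(\re\omega)^2dm\le6,\qquad |k|\le K|\omega|^2 .
\end{equation}
For $t>0$ define $\varphi_t=t\omega/(t+\omega)^2$. Since $|t+\omega|^2\ge t^2+|\omega|^2$, one has
\begin{equation}\label{eq:phi}
 |\varphi_t|\le\min\bigl(|\omega|/t,\ t/|\omega|\bigr)\le1 .
\end{equation}
The map $t\mapsto\varphi_t$ is continuous with values in $H^\infty$.

For $s>0$ the integral $\int_0^\infty\bigl(ts/(t+s)^2\bigr)^5\,dt/t$ equals the value $B(5,5)=1/630$ of the beta function. By analytic continuation the same holds for $\re s>0$. Thus $630\int_0^\infty\varphi_t^5\,dt/t=1$ a.e. on $\dT$. By \eqref{eq:phi} Fubini's theorem applies, and it gives
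\begin{equation}\label{eq:decomp}
 (P(T)x,y)=\int k\,dm=630\int_0^\infty I_t\,\frac{dt}t,\qquad I_t:=\int\varphi_t^5k\,dm .
\end{equation}

\medskip
{\bf 3.} {\it Two summability estimates.}
With the notation of Lemma~\ref{lem:weak} put
\[
 a_t=t^2\int|\varphi_t|^3dm,\qquad b_t=b(\varphi_t),\qquad x_t=\varphi_t(T)x,\qquad y_t=\varphi_t(T)^*y .
\]
We claim that
\begin{equation}\label{eq:ab}
 \int_0^\infty a_t\,\frac{dt}t\le8,\qquad \int_0^\infty b_t\,\frac{dt}t\le18M^2 .
\end{equation}
By \eqref{eq:phi}, $\int_0^\infty t^2|\varphi_t|^3\,dt/t\le\frac65|\omega|^2$. So the first inequality follows from \eqref{eq:omega}.

Next, $\int_0^\infty|\varphi_t|^2\,dt/t\le1$, so the term of $b_t$ containing $v$ contributes at most $2M$. Also $\sum_{j\in\mathbb Z}|\varphi_{2^jt}|\le4$ by \eqref{eq:phi}. Hence, for any finite set of indices $j$ and independent random signs $\varepsilon_j$,
\[
 \sum_j\|x_{2^jt}\|^2=\dE\Bigl\|\Bigl(\sum_j\varepsilon_j\varphi_{2^jt}\Bigr)(T)x\Bigr\|^2\le16M^2 .
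\]
Integration over $1\le t\le2$ gives $\int_0^\infty\|x_t\|^2\,dt/t\le16M^2$. The same bound holds for $y_t$, and the Cauchy--Schwarz inequality completes the proof of \eqref{eq:ab}.

\medskip
{\bf 4.} {\it Estimate of $I_t$.}
Let $\Lambda>0$ be a parameter and fix $t$. Write $F=F_{\varphi_t}$. By Lemmas~\ref{lem:weak} and~\ref{lem:cut}, the latter with $\lambda=\Lambda t^2$, there is $R\in H^\infty$ with
\begin{equation}\label{eq:R}
 |R|\le1,\qquad |R|\,\|F\|_{\rm tr}\le\Lambda t^2,\qquad \|1-R\|_2^2\le\frac{2c_1\sqrt\kappa\,b_t}{\Lambda t^2}.
\end{equation}
Put $Q=R\varphi_t^3P$. By the definition of $k$,
\[
 \int R\varphi_t^5k\,dm=((R\varphi_t^5P)(T)x,y)=(Q(T)x_t,y_t).
\]
Comparing $Q(T)$ with $Q(C)$ by means of \eqref{eq:calc}, one obtains
\begin{equation}\label{eq:three}
 I_t=(Q(C)x_t,y_t)+\int\sum_{i,j}Q_{ij}F_{ij}\,dm+\int(1-R)\varphi_t^5k\,dm .
\end{equation}

Since $\Mcb(C)=1$ and $\|Q\|_\infty\le1$, the first term in \eqref{eq:three} has modulus at most $\|x_t\|\,\|y_t\|\le b_t$. In the second term,
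\[
 \Bigl|\sum_{i,j}Q_{ij}F_{ij}\Bigr|\le\|Q\|\,\|F\|_{\rm tr}\le\Lambda t^2|\varphi_t|^3
\]
pointwise, so this term has modulus at most $\Lambda a_t$. For the third term, \eqref{eq:omega} and \eqref{eq:phi} give $|\varphi_t|^2|k|\le Kt^2$. Since $|\varphi_t|^6\le|\varphi_t|^3$, it follows from \eqref{eq:R} that
\[
 \Bigl|\int(1-R)\varphi_t^5k\,dm\Bigr|\le Kt^2\|1-R\|_2\Bigl(\frac{a_t}{t^2}\Bigr)^{1/2}
 \le K\Bigl(\frac{2c_1\sqrt\kappa}{\Lambda}\Bigr)^{1/2}(a_tb_t)^{1/2}.
\]

\medskip
{\bf 5.} {\it Absorption of the error.}
Insert these three bounds in \eqref{eq:decomp}. By \eqref{eq:ab} and the Cauchy--Schwarz inequality,
\[
 |(P(T)x,y)|\le630\Bigl(18M^2+8\Lambda+12KM\bigl(2c_1\sqrt\kappa/\Lambda\bigr)^{1/2}\Bigr).
\]
For $\Lambda=2c_1\cdot15120^2\sqrt\kappa\,M^2$ the term containing $K$ equals $K/2$. This is \eqref{eq:goal}.
\end{proof}

\begin{corollary}\label{cor:rank}
Let $T$ be a finite rank perturbation of an operator which is similar to a contraction. Then $T$ is similar to a contraction if and only if it is polynomially bounded.
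\end{corollary}
\begin{proof}
After a similarity $T$ becomes a finite rank perturbation of a contraction. Apply Lemma~\ref{lem:index} and Theorem~\ref{thm:main}.
\end{proof}

\subsection{Sharpness of the assumptions}
We first show that polynomial boundedness cannot be weakened to power boundedness.

\begin{theorem}\label{thm:power}
There is a rank one perturbation $T$ of a normal contraction which is power bounded but not polynomially bounded. In particular, $\kappa(T)=1$ and $T$ is not similar to a contraction.
\end{theorem}
\begin{proof}
{\bf 1.} {\it Construction.}
For $N=1,2,\dots$ take a full binary tree with $2^N$ leaves. Number all vertices by $1,2,\dots$, tree after tree, and within each tree in depth-first order. Thus the descendants of a vertex form an interval of integers which immediately follows it. The letter $u$ will denote an inner vertex and $l$ a leaf. We write $l\prec u$ if $l$ descends from $u$, and $\mu_u$ for the number of such leaves. Let $N(v)\le v$ be the number of the tree containing the vertex $v$.

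Put $h_v=10^{-(v+1)^2}$ for $v\ge0$. Assign the angle $\theta=2^{-N}$ to the root of the $N$th tree, and the angles $\theta_u\pm h_u$ to the two children of $u$. Set $z_v=\exp(-h_v+i\theta_v)$. Then
\begin{equation}\label{eq:geom}
\begin{aligned}
 z_l-z_u&=z_uh_u(1\pm i+\epsilon_{ul}),\quad |\epsilon_{ul}|\le10^{-2}, &&\text{if } l\prec u,\\
 |z_l-z_u|&\ge h_{u-1}/2, &&\text{otherwise.}
\end{aligned}
\end{equation}
Indeed, in the first case $|\theta_l-\theta_u\mp h_u|\le2h_{u+1}$. In the second case, if $u$ and $l$ belong to the same tree, their last common ancestor $w$ satisfies $w<u$ and $|\theta_l-\theta_u|\ge h_w\ge h_{u-1}$. If they belong to different trees, then $|\theta_l-\theta_u|\ge2^{-u-2}\ge h_{u-1}$.

The sequences $a_u=2^{N(u)}\mu_u^{-1/2}z_uh_u$ and $b_l=2^{-N(l)}$ are square summable. Define
\[
 T=\begin{pmatrix}\operatorname{diag}(z_u)&(\cdot,b)a\\0&\operatorname{diag}(z_l)\end{pmatrix}.
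\]
The upper right block of $p(T)$ has the entries
\[
 Y_{ul}\bigl(p(z_l)-p(z_u)\bigr),\qquad Y_{ul}=\frac{a_ub_l}{z_l-z_u}.
\]
By \eqref{eq:geom},
\begin{equation}\label{eq:Y}
 \tfrac13\mu_u^{-1/2}\le\re Y_{ul}\le|Y_{ul}|\le\mu_u^{-1/2}\qquad(l\prec u).
\end{equation}
The remaining entries satisfy $|Y_{ul}|\le2^{u+1}10^{-2u-1}b_l$ and so form a Hilbert--Schmidt matrix.

\medskip
{\bf 2.} {\it $T$ is power bounded.}
It suffices to bound, uniformly in $n$, the matrix with the entries $\mu_u^{-1/2}|z_l^n-z_u^n|$ for $l\prec u$ and zero elsewhere. Let $v\ge1$ be the least index with $nh_v\le1$. The entries fall into three groups.

If $u\ge v$, then $|z_l^n-z_u^n|\le2nh_u$. This part has squared Hilbert--Schmidt norm at most $4\sum_{u\ge v}(nh_u)^2\le8$.

If $l<v$, then $|z_l^n-z_u^n|\le2e^{-nh_l}$. Since $\sum_{u\succ l}\mu_u^{-1}\le1$, this part has squared Hilbert--Schmidt norm at most $4\sum_{l<v}e^{-2nh_l}\le4$.

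If $u<v\le l$, then $u$ is an ancestor of $v$. The corresponding rows are dominated entrywise by $2e_u$, where $e_u$ is the normalized indicator of $\{l:l\prec u\}$. For the ancestors of $v$ the Gram matrix of the vectors $e_u$ is a section of $(2^{-|i-j|/2})_{i,j}$, which is a bounded matrix.

\medskip
{\bf 3.} {\it $T$ is not polynomially bounded.}
Since $1-|z_{v+1}|\le\frac12(1-|z_v|)$, the sequence $(z_v)$ satisfies the Carleson condition \cite[Theorem~9.2]{Du70}. Let $B_N$ be the finite Blaschke product whose zeros are the points $z_l$ with $N(l)=N$. Then $|B_N(z_u)|\ge\gamma$ for all $u$, with $\gamma>0$ independent of $N$. Apply $B_N(T)$ to the normalized indicator of the leaves of the $N$th tree. Since $\sum_{N(u)=N}\mu_u=N2^N$, it follows from \eqref{eq:Y} that
\[
 \|B_N(T)\|\ge\gamma\bigl(\tfrac13\sqrt N-c\bigr).
\]
Thus $M(T)=\infty$.
\end{proof}

\begin{remark}\label{rem:defect}
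By the Carleson condition, $\operatorname{diag}(z_v)$ is similar to the compressed shift in the model space of the Blaschke product with zeros $z_v$; see \cite{Ni86}. The compressed shift is a rank one perturbation of a unitary operator. So the operator in Theorem~\ref{thm:power} is similar to an extension of an isometric operator whose defect numbers are equal and at most $2$.
\end{remark}

The next example is a variant of the constructions in \cite{Pi97,DP97}, in Foguel's form and with matrix units as coefficients. It shows that the logarithm of the dimension in Bourgain's estimate \cite{B86} cannot be replaced by the logarithm of the index. Two known inequalities are needed. First, if $s_kf$ is the partial sum of order $4^k$ of the Fourier series of $f$, then
\begin{equation}\label{eq:max}
 \bigl\|\sup\nolimits_k|s_kf|\bigr\|_2\le c\|f\|_2 ;
\end{equation}
see \cite[Chapter~XIII, \S1]{Zy}. Second, by \cite{B85}, trigonometric polynomials $g_k$ with spectra in pairwise disjoint intervals satisfy
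\begin{equation}\label{eq:LP}
 \Bigl\|\sum g_k\Bigr\|_1\le c\,\Bigl\|\Bigl(\sum|g_k|^2\Bigr)^{1/2}\Bigr\|_1 .
\end{equation}

\begin{theorem}\label{thm:lower}
For every integer $d\ge1$ there is a nilpotent matrix $T_d$ with
\[
 \kappa(T_d)\le d^2,\qquad M(T_d)\le c,\qquad \Mcb(T_d)\ge\sqrt d/20 .
\]
\end{theorem}
\begin{proof}
Enumerate the pairs in $\{1,\dots,d\}^2$ as $(i_k,j_k)$, $k=1,\dots,d^2$, and put $n_k=4^k$. Let $Z$ be the compression of the shift to the polynomials of degree at most $n_{d^2}$ in $H^2(\dC^d)$. With the standard basis $e_1,\dots,e_d$ of $\dC^d$ define
\[
 T_d=\begin{pmatrix}Z^*&X\\0&Z\end{pmatrix},\qquad X=\sum_k(\cdot,z^{n_k}e_{j_k})\,z^{n_k}e_{i_k}.
\]
Then $T_d$ is nilpotent, and $\kappa(T_d)\le\rank X=d^2$.

\medskip
{\bf 1.} {\it The scalar bound.}
The upper right block of $p(T_d)$ is $\Delta(p)=\sum_{a,b\ge0}\wh p(a+b+1)Z^{*b}XZ^a$. For $x=(x_j)$ and $y=(y_i)$ put $\wt y_i(z)=\overline{y_i(\bar z)}$, $u_k=s_kx_{j_k}$ and $v_k=s_k\wt y_{i_k}$. Then
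\begin{equation}\label{eq:Delta}
 (\Delta(p)x,y)=\sum_k\int p\,\bar\zeta^{\,2n_k+1}u_kv_k\,dm .
\end{equation}
Let $u_k'=(s_k-s_{k-1})x_{j_k}$ and $v_k'=(s_k-s_{k-1})\wt y_{i_k}$. By orthogonality, $\sum_k\|u_k'v_k'\|_1\le\|x\|\,\|y\|$.

The polynomial $u_kv_k-u_k'v_k'$ has degree at most $5n_k/4$. Hence the functions $g_k=\bar\zeta^{\,2n_k+1}(u_kv_k-u_k'v_k')$ have spectra in disjoint intervals. Moreover, $|g_k|\le3x^*_{j_k}y^*_{i_k}$, where $x_j^*=\sup_k|s_kx_j|$ and $y_i^*=\sup_k|s_k\wt y_i|$. Each pair $(i,j)$ occurs once, so \eqref{eq:LP} and \eqref{eq:max} give
\[
 \Bigl\|\sum g_k\Bigr\|_1\le c\int\Bigl(\sum_j(x_j^*)^2\Bigr)^{1/2}\Bigl(\sum_i(y_i^*)^2\Bigr)^{1/2}dm\le c\,\|x\|\,\|y\| .
\]
By \eqref{eq:Delta}, $M(T_d)\le c$.

\medskip
{\bf 2.} {\it The matrix bound.}
Let $G$ be the $d\times d$ matrix polynomial with $G_{i_kj_k}(\zeta)=d^{-1/2}\zeta^{2n_k+1}$. Then $\|G\|\ge1$ on $\dT$. No nontrivial combination of the numbers $2n_k+1$ with coefficients $0,\pm1$ vanishes. Therefore the inequality $e^{r\cos\theta}\le\cosh r+\sinh r\cos\theta$, together with $\cosh r\le e^{r^2/2}$, gives
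\[
 \int\exp\bigl(d\re(G\xi,\eta)\bigr)\,dm\le e^{d/2}
\]
for unit vectors $\xi,\eta\in\dC^d$. Take a $\frac14$-net of the unit sphere with at most $9^{2d}$ points. Then $\|G\|\le2\max\re(G\xi,\eta)$, the maximum being over pairs of points of the net. By Jensen's inequality, $\int\|G\|\,dm\le2(4\log9+\frac12)<20$.

Let $R$ be the outer function with $|R|=1/\|G\|$ and $R(0)>0$. Then $R(0)\ge1/20$, and $P=RG$ has $\|P\|_\infty=1$. Consider the two unit vectors $(d^{-1/2}e_j)_{j=1}^d$ and $(d^{-1/2}e_i)_{i=1}^d$, whose components lie in the second and in the first summand, respectively. By \eqref{eq:Delta} the corresponding matrix element of $P(T_d)$ is
\[
 \frac1d\sum_k\wh P_{i_kj_k}(2n_k+1)=\sqrt d\,R(0).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:compact}
Let $\tau_1\ge\tau_2\ge\dots$ be positive numbers. There is a polynomially bounded operator $T$ which is not similar to a contraction, such that $T-I$ is compact and its $k$th singular value is at most $\tau_k$ for all $k$.
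\end{corollary}
\begin{proof}
We may assume that $\tau_k\to0$. For $0<r<1$ the matrix $(T_d+r)(I+rT_d)^{-1}$ has the same constants $M$ and $\Mcb$ as $T_d$, and it tends to $I$ as $r\to1$. Choose $r=r_d$ so that its distance from $I$ is at most $\tau_{k_d}$, where $k_d$ is the sum of the sizes of $T_1,\dots,T_d$. The orthogonal sum of these matrices has the required properties.
\end{proof}

\section{Extension theory and similarity}\label{sec4}
\subsection{A criterion in terms of the Weyl function}
Let $V$ be a closed isometric operator in a Hilbert space $\sH$, and let $\sL_1$, $\sL_2$ be Hilbert spaces. By \cite[Corollary~3.5, Theorems~3.10 and~3.11]{BDH}, a unitary boundary pair $(\sL_1\times\sL_2,\Gamma)$ for $V$ is given by a unitary operator
\[
 \begin{pmatrix}C&B\\E&D\end{pmatrix}:\ \sH\oplus\sL_2\to\sH\oplus\sL_1
\]
in the following way. The relation $\Gamma$ consists of all $\{\{f,f'\},\{u_1,u_2\}\}$ with
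\begin{equation}\label{eq:Gamma}
 f'=Cf+Bu_2,\qquad u_1=Ef+Du_2,
\end{equation}
the operator $V$ is the restriction of $C$ to $\ker E$, and the Weyl function $\Theta$ satisfies
\[
 \wt\Theta(z):=\Theta(\bar z)^*=D+zE(I-zC)^{-1}B,\qquad z\in\dD .
\]
Let $\cH(\Theta)$ be the de Branges--Rovnyak space, with the reproducing kernel $(I-\Theta(z)\Theta(w)^*)/(1-z\bar w)$. Since the colligation is unitary, one has (see \cite{ADRS97})
\begin{equation}\label{eq:dBR}
 \cH(\wt\Theta)=\{E(I-zC)^{-1}x:x\in\sH\},\quad \cH(\Theta)=\{B^*(I-zC^*)^{-1}y:y\in\sH\}.
\end{equation}
For a Hilbert space $\sL$ and bounded operators $\Phi_j:\sL\to\sL_j$, $j=1,2$, the extension $V_\Phi$ consists of all $\{f,f'\}$ which satisfy \eqref{eq:Gamma} with $u_1=\Phi_1h$ and $u_2=\Phi_2h$ for some $h\in\sL$.

\begin{theorem}\label{thm:Weyl}
Let $\Phi_1-\wt\Theta(0)\Phi_2$ be boundedly invertible, and let the form $\|\Phi_1h\|^2-\|\Phi_2h\|^2$ have finitely many negative squares. Then $V_\Phi\in\bB(\sH)$, and the following statements are equivalent:
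\begin{enumerate}
\item[(i)] $V_\Phi$ is similar to a contraction;
\item[(ii)] $V_\Phi$ is polynomially bounded;
\item[(iii)] for all $f\in\cH(\wt\Theta)$ and $g\in\cH(\Theta)$ the germ of
\begin{equation}\label{eq:crit}
 z\mapsto\Bigl(\Phi_2\bigl(\Phi_1-\wt\Theta(z)\Phi_2\bigr)^{-1}f(z),\ g(\bar z)\Bigr)_{\sL_2}
\end{equation}
belongs to $\cK$.
\end{enumerate}
The assumption on negative squares holds automatically if $\dim\sL_2<\infty$.
\end{theorem}
\begin{proof}
Put $L=(\Phi_1-D\Phi_2)^{-1}E$. By \eqref{eq:Gamma}, $V_\Phi=C+B\Phi_2L$ and
\[
 \|x\|^2-\|V_\Phi x\|^2=\|\Phi_1Lx\|^2-\|\Phi_2Lx\|^2,\qquad x\in\sH .
\]
Hence $\kappa(V_\Phi)<\infty$, and (i) $\Leftrightarrow$ (ii) by Theorem~\ref{thm:main}.

Write $R_z=(I-zC)^{-1}$. For small $|z|$ the Kre\u{\i}n type formula \cite[Corollary~4.3]{BDH} reads
\[
 (I-zV_\Phi)^{-1}=R_z+zR_zB\,\Phi_2\bigl(\Phi_1-\wt\Theta(z)\Phi_2\bigr)^{-1}ER_z .
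\]
Since $C$ is a contraction, the germ of $(R_zx,y)$ belongs to $\cK$ for all $x,y\in\sH$. So (ii) $\Leftrightarrow$ (iii) by \eqref{eq:dBR} and Lemma~\ref{lem:Cauchy}.

Finally, the form is nonnegative on $\ker\Phi_2$, whose codimension is at most $\dim\sL_2$.
\end{proof}

\begin{corollary}\label{cor:Pontr}
Let $\sH$ be a Pontryagin space, and let $T\in\bB(\sH)$ satisfy $[Tf,Tf]\le[f,f]$ on a closed subspace of finite codimension. For instance, $T$ may extend an isometric operator, standard or not, whose domain has finite codimension. Then $T$ is a contraction in some equivalent Hilbert space norm if and only if it is polynomially bounded.
\end{corollary}
\begin{proof}
Take a fundamental decomposition $\sH=\sH_+[+]\sH_-$ with $\dim\sH_-<\infty$, and the corresponding Hilbert space norm. The vectors $f$ of the given subspace with $f\in\sH_+$ and $Tf\in\sH_+$ form a closed subspace of finite codimension, on which $\|Tf\|\le\|f\|$. Apply Lemma~\ref{lem:index} and Theorem~\ref{thm:main}.
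\end{proof}

\begin{corollary}\label{cor:sym}
Let $A$ be a closed operator in a Hilbert space with $-i\in\rho(A)$, and let $\im(Af,f)\ge0$ on a subspace of finite codimension in $\dom A$. For instance, $A$ may extend a symmetric operator with finite defect numbers. Then $A$ is similar to a maximal dissipative operator if and only if there is $M$ such that
\[
 \|r(A)\|\le M\sup_{t\in\dR}|r(t)|
\]
for all polynomials $r$ in $(t+i)^{-1}$.
\end{corollary}
\begin{proof}
The inequality says that $T=(A-i)(A+i)^{-1}$ is polynomially bounded. The identity
\[
 \|(A+i)f\|^2-\|(A-i)f\|^2=4\im(Af,f)
\]
and Lemma~\ref{lem:index} show that $\kappa(T)<\infty$. The same identity shows that $WTW^{-1}$ is a contraction exactly when $WAW^{-1}$ is dissipative, and maximality follows from $-i\in\rho(A)$. Apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Isometric operators as projective modules}
The finiteness of the defect number is also decisive for extensions with exit from the space. The following notion comes from \cite{CC95,CCFW}.

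\begin{definition}
A polynomially bounded operator $V\in\bB(\sH)$ is \textit{projective} if it has the following property. Whenever $T$ is a polynomially bounded operator in a Hilbert space $\sK$ and $\pi:\sK\to\sH$ is a bounded surjection with $\pi T=V\pi$, there is a bounded operator $\sigma:\sH\to\sK$ with $\pi\sigma=I$ and $T\sigma=\sigma V$.
\end{definition}

Unitary operators are projective \cite{CCFW}. We also use Bourgain's theorem \cite{B84} that every bounded operator from the disc algebra into a Hilbert space is $2$-summing. Applied to $q\mapsto q(T)\eta$, it gives an absolute constant $c_2$ such that
\begin{equation}\label{eq:Bourgain}
 \sum_i\|q_i(T)\eta\|^2\le c_2M(T)^2\|\eta\|^2\,\Bigl\|\sum_i|q_i|^2\Bigr\|_\infty
\end{equation}
for every finite family $(q_i)$ in the disc algebra.

\begin{theorem}\label{thm:proj}
An isometry $V\in\bB(\sH)$ is projective if and only if $\dim\ker V^*<\infty$.
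\end{theorem}
\begin{proof}
{\bf 1.} {\it The shift $S$ in $H^2$.}
Let $\pi T=S\pi$ with $\pi$ surjective. By the open mapping theorem there is $L$ such that every $q\in H^2$ has a preimage of norm at most $L\|q\|_2$. Put $\beta=2c_2M(T)^2L^2$.

Let $p_1,\dots,p_n$ be polynomials with $\|p_i\|_2=1$, and let $\lambda_i\ge0$ with $\sum\lambda_i=1$. By the Fej\'er--Riesz theorem there is a polynomial $q$ without zeros in $\overline{\dD}$ such that $|q|^2=1+\sum\lambda_i|p_i|^2$ on $\dT$. Choose $\eta$ with $\pi\eta=q$ and $\|\eta\|^2\le2L^2$, and put $\xi=q(T)^{-1}\eta$. Then $\pi\xi=1$, and \eqref{eq:Bourgain} with $q_i=\sqrt{\lambda_i}\,p_i/q$ gives
\begin{equation}\label{eq:avg}
 \sum_i\lambda_i\|p_i(T)\xi\|^2\le\beta .
\end{equation}

Consider the set of all $(t_i)\in\dR^n$ such that $t_i\ge\|p_i(T)\xi\|^2$, $i=1,\dots,n$, for some $\xi\in\pi^{-1}(1)$. This set is convex. If it were disjoint from $\{\max t_i<\beta+1\}$, a separating functional would give weights $\lambda_i$ for which \eqref{eq:avg} fails for every $\xi\in\pi^{-1}(1)$. Hence the weakly compact sets
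\[
 \{\xi:\ \pi\xi=1,\ \|\xi\|^2\le\beta+1,\ \|p(T)\xi\|^2\le\beta+1\},
\]
indexed by the polynomials $p$ with $\|p\|_2=1$, have the finite intersection property. Let $\xi$ belong to all of them. Then $\sigma p=p(T)\xi$ extends to a bounded operator on $H^2$, with $\pi\sigma=I$ and $T\sigma=\sigma S$.

\medskip
{\bf 2.} {\it Finite defect number.}
By the Wold decomposition, $V$ is the orthogonal sum of a unitary operator and finitely many copies of $S$. For each summand $\sH_j$ the subspace $\pi^{-1}(\sH_j)$ is invariant under $T$. So $\sigma$ can be constructed on each summand separately.

\medskip
{\bf 3.} {\it Infinite defect number.}
Now $V=S_\infty\oplus V'$, where $S_\infty$ is the shift of countable multiplicity. Pisier \cite{Pi97} constructed a polynomially bounded operator
\[
 T_0=\begin{pmatrix}S_\infty^*&X\\0&S_\infty\end{pmatrix}
\]
which is not similar to a contraction. If $V$ were projective, $T_0\oplus V'$ would be similar to the contraction $S_\infty^*\oplus V$. This would give $\Mcb(T_0)<\infty$, contrary to Theorem~\ref{thm:Paulsen}.
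\end{proof}

\begin{remark}
1) If $\Phi_2(\Phi_1-\wt\Theta\Phi_2)^{-1}$ is holomorphic and bounded in $\dD$, then the functions \eqref{eq:crit} belong to $H^1$, and hence to $\cK$. This is a sufficient condition of the type found in \cite{DF71}, whereas condition (iii) of Theorem~\ref{thm:Weyl} is also necessary. By Remark~\ref{rem:defect}, power boundedness does not suffice for extensions of isometric operators with finite defect numbers.

2) By Theorem~\ref{thm:proj}, a polynomially bounded operator $\left(\begin{smallmatrix}T_0&X\\0&V\end{smallmatrix}\right)$, in which $V$ is an isometry with a finite defect number, is similar to $T_0\oplus V$, whatever $X$ is. For $T_0=S^*$, $V=S$ and a Hankel operator $X$ this contains the similarity result of \cite{AP96}.

3) By Theorems~\ref{thm:main} and~\ref{thm:lower}, for a fixed and sufficiently large polynomial bound the largest similarity constant of an operator of negative index at most $\kappa$ grows at least like $\kappa^{1/4}$ and at most like $\kappa^{1/2}$. We do not know the exact exponent.
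\end{remark}

\begin{thebibliography}{99}

\bibitem{AP96}
A.B.~Aleksandrov and V.V.~Peller, Hankel operators and similarity to a contraction, Internat. Math. Res. Notices (1996), no.~6, 263--275.

\bibitem{ADRS97}
D.~Alpay, A.~Dijksma, J.~Rovnyak, and H.S.V.~de~Snoo, \textit{Schur functions, operator colligations, and reproducing kernel Pontryagin spaces}, Birkh\"auser, Basel, 1997.

\bibitem{BDH}
D.~Baidiuk, V.~Derkach, and S.~Hassi, Unitary boundary pairs for isometric operators in Pontryagin spaces and generalized coresolvents, arXiv:2012.13812 (2020).

\bibitem{BH16}
D.~Baidiuk and S.~Hassi, Completion, extension, factorization, and lifting of operators, Math. Ann., {\bf 364} (2016), 1415--1450.

\bibitem{B84}
J.~Bourgain, New Banach space properties of the disc algebra and $H^\infty$, Acta Math., {\bf 152} (1984), 1--48.

\bibitem{B85}
J.~Bourgain, On square functions on the trigonometric system, Bull. Soc. Math. Belg. S\'er.~B, {\bf 37} (1985), 20--26.

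\bibitem{B86}
J.~Bourgain, On the similarity problem for polynomially bounded operators on Hilbert space, Israel J. Math., {\bf 54} (1986), 227--241.

\bibitem{CC95}
J.F.~Carlson and D.N.~Clark, Cohomology and extensions of Hilbert modules, J. Funct. Anal., {\bf 128} (1995), 278--306.

\bibitem{CCFW}
J.F.~Carlson, D.N.~Clark, C.~Foias, and J.P.~Williams, Projective Hilbert $A(\dD)$-modules, New York J. Math., {\bf 1} (1994), 26--38.

\bibitem{CT04}
G.~Cassier and D.~Timotin, Power boundedness and similarity to contractions for some perturbations of isometries, J. Math. Anal. Appl., {\bf 293} (2004), 160--180.

\bibitem{Cl14}
R.~Clou\^atre, On the unilateral shift as a Hilbert module over the disc algebra, Complex Anal. Oper. Theory, {\bf 8} (2014), 283--309.

\bibitem{DP97}
K.R.~Davidson and V.I.~Paulsen, Polynomially bounded operators, J. Reine Angew. Math., {\bf 487} (1997), 153--170.

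\bibitem{DF71}
C.~Davis and C.~Foias, Operators with bounded characteristic function and their $J$-unitary dilation, Acta Sci. Math. (Szeged), {\bf 32} (1971), 127--139.

\bibitem{Du70}
P.L.~Duren, \textit{Theory of $H^p$ spaces}, Academic Press, New York, 1970.

\bibitem{Fe97}
S.H.~Ferguson, Backward shift invariant operator ranges, J. Funct. Anal., {\bf 150} (1997), 526--543.

\bibitem{Fo64}
S.R.~Foguel, A counterexample to a problem of Sz.-Nagy, Proc. Amer. Math. Soc., {\bf 15} (1964), 788--790.

\bibitem{Ha70}
P.R.~Halmos, Ten problems in Hilbert space, Bull. Amer. Math. Soc., {\bf 76} (1970), 887--933.

\bibitem{Ki92}
S.V.~Kislyakov, Absolutely summing operators on the disc algebra, St. Petersburg Math. J., {\bf 3} (1992), 705--774.

\bibitem{Le68}
A.~Lebow, A power-bounded operator that is not polynomially bounded, Michigan Math. J., {\bf 15} (1968), 397--399.

\bibitem{Ma85}
M.M.~Malamud, A criterion for similarity of a closed operator to a selfadjoint one, Ukrainian Math. J., {\bf 37} (1985), 41--48.

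\bibitem{MM03}
M.M.~Malamud and V.I.~Mogilevskii, The generalized resolvents of an isometric operator, Mat. Zametki, {\bf 73} (2003), no.~3, 460--466.

\bibitem{Na84}
S.N.~Naboko, Conditions for similarity to unitary and selfadjoint operators, Funct. Anal. Appl., {\bf 18} (1984), 13--22.

\bibitem{Ni86}
N.K.~Nikolski, \textit{Treatise on the shift operator}, Springer-Verlag, Berlin, 1986.

\bibitem{Pa84}
V.I.~Paulsen, Completely bounded homomorphisms of operator algebras, Proc. Amer. Math. Soc., {\bf 92} (1984), 225--228.

\bibitem{Pi97}
G.~Pisier, A polynomially bounded operator on Hilbert space which is not similar to a contraction, J. Amer. Math. Soc., {\bf 10} (1997), 351--369.

\bibitem{Zy}
A.~Zygmund, \textit{Trigonometric series}, 2nd ed., Cambridge University Press, Cambridge, 1959.

\end{thebibliography}
\end{document}
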